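# Equivariant wrapped Floer theory and symplectic reduction without quilts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choa, Hu, Lau and Li compare equivariant Floer theory with the wrapped Floer theory of a symplectic quotient, for free actions and for circle actions with nodal singularities. We give short, independent proofs of both theorems. In the free case, a suitable almost complex structure makes the directed Fukaya category of the quotient a strict subcategory of the equivariant one. In the nodal case, the isomorphism follows from a count of Poincaré series and one application of Stokes' theorem.

## 1. Introduction

Coefficients are in a field $\mathbb K$ of characteristic 2, as in [CHLL]. Let $(X,\omega=d\lambda)$ be the completion of a Liouville domain, and let a compact connected Lie group $G$ act preserving $\lambda$. The moment map is $\langle\mu,\xi\rangle=\lambda(X_\xi)$. Put $P=\mu^{-1}(0)$ and $\underline X=P/G$. Underlines denote objects on the quotient. Lagrangians are embedded, exact and conical at infinity.

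**Theorem A** [CHLL, Theorem 1.3]. *If $G$ acts freely on $P$, then $L\mapsto L/G$ extends to a quasi-equivalence $\mathcal W_G(X)_0\simeq\mathcal W(\underline X)$. Here $\mathcal W_G(X)_0$ is the equivariant wrapped category of invariant Lagrangians in $P$.*

**Theorem B** [CHLL, Theorems 1.5 and 7.13]. *Let $G=S^1$ act freely on $P\setminus F$, where the fixed set $F\subset P$ is nodal. There is an invariant convex Liouville structure near the puncture $F$, which descends to $\underline X^\circ=(P\setminus F)/S^1$. Let $L\subset P$ be invariant and of disc type, and put $L'=L\cap F$ and $\underline L^\circ=(L\setminus F)/S^1$. Then there is an isomorphism of filtered vector spaces*
$$\varinjlim_\nu HF^*_{S^1}(L,L;H_\nu)\cong HW^*(\underline L^\circ,\underline L^\circ).$$
*Both sides have associated graded $H^*(\underline L^\circ)\oplus\bigoplus_{j\ge1}H^{*-2j}(L')$.*

The local models, the Hamiltonians $H_\nu$ and the filtration are recalled in §3. We read Theorem B with the conventions of its original proof:

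- The groups are $\mathbb Z$-graded.
- The convex structure upstairs is defined off the local divisor $\{zw=0\}$, which meets $P$ only in $F$.
- Wrapping takes place at the puncture. For compact $L$ this is ordinary wrapped Floer cohomology.

The last convention is forced. For the thimble in $\mathbb C^2$ the left side is $\mathbb K[\tau]$, with $|\tau|=2$, whereas wrapping both ends of its quotient gives $\mathbb K[\tau^{\pm1}]$. The separate corollary of [CHLL] on wrapping at the outer boundary is not treated here.

### Previous proofs

Cazassus [Ca] conjectured Theorem A at the level of homology. Sampietro Christ [SC] proved that version for closed Lagrangians, using quilts. The categorical proof in [CHLL] builds on [LLL]. It constructs a quilted $A_\infty$-bimodule from the moment correspondence. A second quilt map and spectral sequences then produce a bicyclic element, and representability gives the functor.

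Theorem B is a cohomological case of a conjecture of Lekili and Segal [LS]. Its proof in [CHLL] uses Theorem A, an auxiliary equivariant theory on a divisor complement, and computations of differentials and continuation maps near the fixed locus. I know of no other proofs of Theorems A and B.

### What is new

For Theorem A we write down a strict functor, $x\mapsto x\otimes1$. It needs no correspondence, quilt, bimodule or cyclic element. The new ingredients are formula (2.4), which makes every polygon project to the quotient, and a disc-shrinking argument showing that the number of lifts is odd.

Counting orbits of discs is Woodward's idea [Wo]. Lifts of discs were used by Biran and Khanevsky for circle bundles [BK]. Kim [Ki], following Schultz, obtains lifts in the Kähler case from Donaldson's Hermitian–Yang–Mills theorem. We need neither integrability nor gauge theory.

For Theorem B we keep the list of chords and the Thom–Gysin sequence from [CHLL]. We do not use Theorem A or the auxiliary theory, and we compute no differential near the fixed locus.

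### Standard inputs

From [CHLL] we take the construction of the invariants, but none of the comparison lemmas. We use two pieces of ordinary Floer theory, both also used there. Neither involves a quotient.

**(S1) Foundations and invariance** [Se, GPS, Sch, Sh]. We use transversality, compactness and gluing for exact Lagrangians. Up to quasi-isomorphism, Floer complexes and directed categories do not depend on the tame almost complex structure (of contact type at infinity). They do not depend on whether clean intersections are perturbed or treated by the Morse–Bott method. They are unchanged by exact isotopies creating no intersections at infinity.

**(S2) Local Floer cohomology** [Fl, Po, Au]. Suppose the chords of $H$ form finitely many compact sets, one at each action level. The action filtration gives a spectral sequence from their local Floer cohomologies to $HF^*(L,L;H)$. Monotone continuation maps preserve the filtration. They induce the identity on a local group if the homotopy is constant near its chords.

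Let $C\subset L$ be a compact set of critical points of $K$, on one level of $K$. Suppose a fixed neighbourhood of $C$ contains no other chords of $sK$ for $0<s\le1$. Then the local Floer cohomology of $K$ at $C$ is the local Morse cohomology of $K|_L$ at $C$. (One continues to small $s$ and applies Floer's theorem.)

Applied to the Borel Lagrangians $L\times_GEG(N)$ with $N\to\infty$, these statements give their equivariant versions.

## 2. Proof of Theorem A

### 2.1. The two categories

Fix a countable set of Lagrangians in $\underline X$, with successive wrappings $\underline L^n$. The directed category $\underline{\mathcal O}$ has $\hom(\underline K^{n'},\underline L^n)=CF(\underline K^{n'},\underline L^n)$ for $n'<n$, and otherwise only formal identities. The *quasi-unit* in $CF(\underline L^n,\underline L^{n+1})$ counts once-punctured discs whose boundary condition moves along the wrapping isotopy. The category $\mathcal W(\underline X)$ is the localization of $\underline{\mathcal O}$ at the quasi-units. We call all the curves involved *polygons*, including nonconstant strips and quasi-unit discs.

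Flow each object and wrapping isotopy backwards along the Liouville field, so that all are conical on one end $\{r\ge1\}$. Then perturb, so that objects with different $n$ meet transversally, in $\{r<1\}$, with no triple points. These changes are compactly supported exact isotopies, and they lift to invariant ones in $X$.

Choose regular, domain-dependent, compatible structures $\underline J$. Take them all $C^0$-close to a fixed one, with $\underline\lambda\circ\underline J=dr$ for $r\ge1$. By the maximum principle all polygons lie in $\{r\le1\}$.

The objects upstairs are the preimages in $P$. Let $E=EG(N)$ be the $N$-connected closed manifold approximating $EG$. The Borel Lagrangians $L\times_GE$ meet cleanly, in one copy $E_x=P_x\times_GE\cong E$ for each intersection point $x$ downstairs. As in [CHLL, Remark 6.7], we use the Morse–Bott model
$$\hom_{\mathcal O_N}(K,L)=\bigoplus_{x\in\underline K\cap\underline L}C^*_{\rm Morse}(E_x).$$

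Polygons lie in the fibres $X$ of the Borel fibration. For invariant $J$ they form spaces $\mathcal M\times_GE$, where $\mathcal M$ is a moduli space of polygons in $X$. The operations and quasi-units count rigid trees of polygons, whose corners are joined by generically perturbed gradient lines in the $E_x$. One may also let the point of $E/G$ flow along a gradient tree beneath each polygon, as in [CHLL]. For invariant $J$ this only composes the evaluation maps with diffeomorphisms, and affects nothing below.

If the $\mathcal M$ are regular, then trees with $m\ge1$ polygons, output $c_0$ and inputs $c_1,\dots,c_d$ form a manifold of dimension
$$\sum_{j=1}^m\dim(\mathcal M_j/G)+(m-1)+|c_0|-\sum_{i=1}^d|c_i|,\tag{2.1}$$
where $|c|$ is the Morse index. Finally $\mathcal O_G=\varprojlim_N\mathcal O_N$, and $\mathcal W_G(X)_0$ is its localization at the quasi-units.

### 2.2. Making polygons project

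Choose a connection $A$ on $P\to\underline X$. Let $Y=P\times\mathfrak g^*$, with second coordinate $y$ and projection $\pi:Y\to\underline X$. Put $\theta=\langle y,A\rangle$. The equivariant coisotropic neighbourhood theorem identifies a neighbourhood of $P$ in $X$ with one in $(Y,d(\pi^*\underline\lambda+\theta))$. The two primitives agree on $P$, so they differ by $df$ with $f|_P=0$. Cutting off $f$ gives a primitive $\lambda'$ of $\omega$ on $X$ with $\lambda'=\pi^*\underline\lambda+\theta$ near $P$.

Split $TY=\mathcal H\oplus V$, where $V=\ker d\pi$ and $\mathcal H=\ker A\cap\ker dy\cong\pi^*T\underline X$. The summands are $\omega$-orthogonal, $\theta$ vanishes on $\mathcal H$, and $\omega|_{\mathcal H}=\underline\omega+\langle y,dA\rangle$.

The fibres of $\pi$ are copies of $T^*G$, with tautological form $\theta$. A bi-invariant metric on $G$ gives the kinetic energy $k=\frac12|y|^2$ and the compatible Sasaki almost complex structure $J_V$ on $V$. If $\zeta$ is the radial vector field of the fibres, then
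$$\theta\circ J_V=dk,\qquad\theta(\zeta)=0,\qquad|\zeta|^2=dk(\zeta)=2k.\tag{2.2}$$
Norms on $\mathcal H$ and $V$ are those of $\underline\omega(\cdot,\underline J\cdot)$ and $d\theta(\cdot,J_V\cdot)$.

Extend $r$ from $\{r\ge1\}$ to a smooth function on $\underline X$, with values in $[0,1]$ elsewhere. The form
$$\eta=dr-\underline\lambda\circ\underline J$$
vanishes for $r\ge1$. Hence there is $c\ge1$ with $|\eta|^2\le c$ for all our $\underline J$. Put
$$h=r\circ\pi+k,\qquad W=\{h\le2c+2\},\qquad W'=\{h\le2c+1\}.$$
Rescaling the metric on $G$ makes $\{k\le2c+2\}$ an arbitrarily small ball in $\mathfrak g^*$, and leaves (2.2) true. We may therefore assume that $W$ lies in $X$, that $\lambda'=\pi^*\underline\lambda+\theta$ on $W$, and that on $W$
$$\omega(w,\underline Jw)\ge\tfrac12|w|^2\qquad(w\in\mathcal H).\tag{2.3}$$

Let $\chi(k)\in[0,1]$ equal $0$ for $k\le c$ and $1$ for $k\ge2c$. Define $B_0:\mathcal H\to V$ by
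$$B_0w=\frac{\chi(k)}{2k}\Big(\eta(w)\,J_V\zeta-\eta(\underline Jw)\,\zeta\Big).\tag{2.4}$$
It is invariant and antilinear, meaning $B_0\underline J=-J_VB_0$. Also $|B_0|^2\le\chi^2|\eta|^2/2k\le\frac12$.

Call a domain-dependent $B:\mathcal H\to V$ *admissible* if it is invariant and antilinear, satisfies $|B|<1$, and equals $B_0$ on $W\setminus W'$. For such $B$ define an invariant almost complex structure on $W$ by
$$J(w+v)=\underline Jw+J_Vv+Bw\qquad(w\in\mathcal H,\ v\in V).$$

**Lemma 1.** *The structure $J$ is tame, $\pi$ is $(J,\underline J)$-holomorphic, and $\lambda'\circ J=dh$ on $W\setminus W'$.*

*Proof.* The second claim is immediate. By (2.3),
$$\omega(w+v,J(w+v))\ge\tfrac12|w|^2+|v|^2-|v||w|=\tfrac12(|w|-|v|)^2+\tfrac12|v|^2,$$
so $J$ is tame. On $V$ the third claim is (2.2). On $W\setminus W'$, either $\eta=0$, or $r\le1$ and hence $\chi=1$. Thus $\theta(B_0w)=\eta(w)$ there, and
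$$\lambda'(Jw)=\underline\lambda(\underline Jw)+\eta(w)=dr(w)=dh(w).\qquad\square$$

Extend $J$ to an invariant tame structure on $X$, of contact type at infinity. This is possible because tame structures form a convex set in the Cayley chart.

**Lemma 2.** *Every polygon in $X$ lies in $W'$. So does every $J$-holomorphic disc with boundary in $\{h\le1\}$.*

*Proof.* We use the argument of [AS, Lemma 7.2]. Let $u$ be such a curve. Let $\ell\in(2c+1,2c+2)$ be a regular value of $h\circ u$ and of its restriction to the boundary. The surface $S=u^{-1}(X\setminus\{h<\ell\})$ is compact, since the corners of $u$ lie in $\{h\le1\}$.

On the part of $\partial S$ carrying a Lagrangian boundary condition, $u$ lies in $P\cap\{r\ge1\}$. There $u^*\lambda'=0$ for a fixed conical Lagrangian. For a moving one, $u^*\lambda'\le0$ by the sign of the wrapping.

On the rest of $\partial S$, let $\xi$ be the oriented tangent. Then $j\xi$ points into $S$, so Lemma 1 gives $\lambda'(du\,\xi)=-dh(du\,j\xi)\le0$.

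By Stokes, $\int_Su^*\omega\le0$, so $u$ is locally constant on $S$. Since $\ell$ is regular, $S$ is empty. Now let $\ell\to2c+1$. $\square$

Hence every polygon $u$ projects to a polygon $\underline u=\pi u$. Their areas agree because $\theta|_P=0$. In particular $\underline u$ is constant only if $u$ is.

### 2.3. Counting lifts

Let $\underline u$ be a polygon downstairs, and fill in its punctures. By exponential decay, $\underline u\in W^{1,p}(\mathbb D)$ for $p$ slightly greater than 2. In strip coordinates, $W^{1,p}(\mathbb D)$ is the usual Morse–Bott space, with a small exponential weight and constants added at the ends.

Lift $\underline u$ to a $W^{1,p}$ map $\sigma:\mathbb D\to P$, smooth off the punctures. This trivializes $\underline u^*Y$. Holomorphic lifts of $\underline u$ to $W$ with boundary on $P$ become solutions of
$$v:(\mathbb D,\partial\mathbb D)\to(T^*G,G),\qquad\bar\partial_{J_V}v=\Gamma(z,v).\tag{2.5}$$
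The term $\Gamma$ comes from $\sigma^*A$ and $B\circ d\underline u$, and is $G$-equivariant. Both $\Gamma$ and its $v$-derivatives are $O(|d\sigma|)$, and so lie in $L^p$.

Since $L=P\cap\pi^{-1}(\underline L)$, these lifts are exactly the polygons over $\underline u$. The zero section of $T^*G$ has zero Maslov class, so the linearization $D^V$ of (2.5) has index $\dim G$.

**Lemma 3.** *For generic admissible $B$, all polygons in $X$ are regular, and $\dim_u(\mathcal M/G)=\dim_{\underline u}\underline{\mathcal M}$.*

*Proof.* Since $\pi$ is holomorphic, the linearized operator of $u$ is block triangular. Its diagonal blocks are $D^V$ and the surjective operator of $\underline u$, including variations of the domain. This gives the dimension formula. If $u$ is constant, then $D^V$ is the standard $\bar\partial$ with constant real boundary condition, which is surjective.

Otherwise choose an interior point $z$ near the boundary with $d\underline u(z)\ne0$. For a strip, take a regular point in the sense of [FHS]; these are dense. Then $u(z)$ lies in the interior of $W'$. A variation $\dot B$ changes the equation by $\frac12\dot B\circ d\underline u\circ j$. Because $G$ acts freely on $W$, invariant variations realize every $V$-valued $(0,1)$-form supported near $z$. By unique continuation these forms span the cokernel of $D^V$. Now apply Sard–Smale, in the usual induction that makes the choices consistent. $\square$

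**Lemma 4.** *The lifts of a rigid polygon $\underline u$ form an odd number of $G$-orbits.*

*Proof.* Lifting with boundary on $P$ makes sense for any holomorphic disc, whatever its boundary values. So we shrink the disc. For $0\le t\le1$, pull back $\underline u$, $\sigma$ and $J$ by $z\mapsto tz$. This gives equations $\bar\partial v=\Gamma_t(z,v)$ on the open set of maps corresponding to lifts in the interior of $W$.

Modulo the free action of $G$, these equations are Fredholm sections of index zero. Dilation is continuous on $L^p$, so the sections and their linearizations depend continuously on $t$. We claim that their total zero set is compact.

By Lemma 2 all solutions stay in $W'$. The area of a lift equals that of $\underline u|_{t\mathbb D}$, which is bounded. By tameness, $\|dv\|_{L^2}$ is bounded.

Suppose $\|dv_n\|_{L^p}\to\infty$. Define $\epsilon_n\to0$ by
$$\sup_z\ \epsilon_n^{1-2/p}\,\|dv_n\|_{L^p(B_{\epsilon_n}(z))}=1,$$
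and rescale by $\epsilon_n$ about a point attaining the supremum. The rescaled maps are bounded in $W^{1,p}_{\rm loc}$. Their inhomogeneous terms have $L^p$-norm $O(\epsilon_n^{1-2/p})$. By the elliptic estimate, a subsequence converges strongly in $W^{1,p}_{\rm loc}$. The limit is a nonconstant holomorphic plane or half-plane of finite energy in $(T^*G,G)$. After removal of the singularity, this contradicts exactness.

So the solutions are bounded in $W^{1,p}$, and the same elliptic estimate gives compactness. The mod 2 degree [Sm] is therefore independent of $t$.

At $t=0$ the solutions are the holomorphic discs in $(T^*G,G)$. These are the constants, which form one regular orbit. At $t=1$ the solutions are regular by Lemma 3, because $\underline u$ is rigid. $\square$

### 2.4. The functor

Let $1_x\in C^0_{\rm Morse}(E_x)$ be the unit cocycle, that is, the sum of the minima. Define $\Phi:\underline{\mathcal O}\to\mathcal O_N$ by
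$$\Phi(\underline L)=L,\qquad\Phi(x)=1_x,\qquad\Phi(\mathrm{id})=\mathrm{id},$$
with no higher terms.

Consider a rigid tree with at least one polygon, all of whose inputs are minima. The last sum in (2.1) vanishes, and the other terms are nonnegative. Hence $m=1$, the output is a minimum, and $\dim(\mathcal M/G)=0$. By Lemma 3 the polygon lies over a rigid $\underline u$.

Each orbit of lifts of $\underline u$ gives a copy of $E$ in $\mathcal M\times_GE$. Each evaluation map sends this copy diffeomorphically to the corresponding $E_{x_i}$. The unstable manifold of a minimum is a point, so each output minimum selects exactly one element of the copy. By genericity, each input corner of that element flows to exactly one minimum.

By Lemma 4, $\underline u$ therefore contributes exactly $1_{x_0}$. Trees without polygons contribute the Morse differential of $1_x$, which is zero. Thus
$$\mu^d(1_{x_1},\dots,1_{x_d})=\Phi\big(\mu^d(x_1,\dots,x_d)\big).$$
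The same count with no inputs shows that $\Phi$ sends quasi-units to quasi-units. Restriction in $N$ preserves $1_x$, so we obtain a strict functor $\Phi:\underline{\mathcal O}\to\mathcal O_G$.

Filter each morphism complex by the action of $x$. This filtration is finite. On the associated graded, $\Phi$ is a sum of unit maps
$$\mathbb K\to\varprojlim_NC^*_{\rm Morse}(EG(N)).$$
These are quasi-isomorphisms, because $EG(N)$ is $N$-connected and cohomology commutes with inverse limits of finite-dimensional complexes.

So $\Phi$ is a quasi-equivalence, bijective on objects, which matches the quasi-units. It induces a quasi-equivalence $\mathcal W(\underline X)\to\mathcal W_G(X)_0$ of the localizations. Its inverse sends $L$ to $L/G$. This proves Theorem A. $\blacksquare$

## 3. Proof of Theorem B

### 3.1. The local model and the convex structure

*Nodal* means that a neighbourhood $\mathcal N$ of $F$ is a disc bundle in a sum of Hermitian line bundles $E_+\oplus E_-\to F$ of weights $1$ and $-1$. Let $z,w$ be the fibre coordinates. The symplectic form has the primitive
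$$\lambda_F+\rho_+\Theta_++\rho_-\Theta_-,\qquad\rho_+=\tfrac12|z|^2,\quad\rho_-=\tfrac12|w|^2,\tag{3.1}$$
where $\Theta_\pm$ are connection forms.

Let $S\to F$ be the circle bundle of $E_+\otimes E_-$. *Disc type* means that $L\cap\mathcal N$ is the bundle of thimbles $\{|z|=|w|,\ zw\in\mathbb R_{\ge0}\,\sigma\}$ over a Lagrangian $L'\subset F$, for a section $\sigma$ of $S|_{L'}$.

Adding an exact form, we normalize $\lambda$ to equal (3.1) on $\mathcal N$ and to vanish on $L$. As usual, all data are cylindrical on the end $\{r\ge1\}$, with $r|_{\mathcal N}$ pulled back from $F$.

Put $\rho=\frac12(\rho_++\rho_-)$. With the convention $\omega(X_H,\cdot)=-dH$, its flow multiplies $(z,w)$ by $e^{it/2}$, and hence $zw$ by $e^{it}$. Since $\mu=\rho_+-\rho_-$, the quotient near the puncture is a collar
$$(0,\rho_0)\times S,\qquad\underline\lambda=\lambda_F+\rho\,(\Theta_++\Theta_-).$$

On $\mathcal N\setminus\{zw=0\}$ both $\rho_\pm$ are positive. Attach collars by continuing formula (3.1) to $\rho_\pm\ge-\kappa$. This does not change the diffeomorphism type of the interior. For small $\kappa$ the form stays symplectic. The Liouville field satisfies $Z\rho_\pm=\rho_\pm$, so it points outwards along the new faces.

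This is the required invariant convex structure. Its reduction extends the collar to $[-\kappa,\rho_0)\times S$, and $\underline L^\circ$ extends conically as $[-\kappa,\rho_0)\times\sigma(L')$. For a product neighbourhood, translating $\rho_\pm$ turns this form into the divisor-complement form $\lambda-\kappa\,d\arg(zw)$.

### 3.2. The chords

The Hamiltonians $H_\nu$ are convex functions of $\rho$ that wrap $\nu$ times around $F$. We fix a convenient profile. The choice does not affect the filtered groups, because the actions below keep their order when the profile is deformed.

Fix $\rho_1\in(0,\rho_0)$ and a small $a>0$. Choose a smooth $\varphi:(0,\infty)\to[a,2a]$ such that

- $\varphi=a$ on $[\rho_1,\infty)$;
- $\varphi''>0$ on $(0,\rho_1)$;
- $\varphi'\to-\infty$ at $0$.

Let $\varphi_\nu:\mathbb R\to\mathbb R$ be convex and equal to $a$ on $[\rho_1,\infty)$. Take its derivative to be a smoothing of $\max(\varphi',-2\pi\nu-1)$, extended constantly to $\rho\le0$. Then $\varphi_\nu\le\varphi_{\nu+1}$.

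Let $R(r)$ equal $1$ for $r\le1$ and $r/2$ for $r\ge3$, with $0<R'\le1$ for $r>1$. Put
$$H_\nu=R\,\varphi_\nu(\rho/R)\ \text{ on }\mathcal N,\qquad H_\nu=aR\ \text{ elsewhere}.$$
The factor $R$ only serves to make $H_\nu$ linear at the outer end.

The tangent lines of $\varphi_\nu$ have intercepts in $[a,2a]$. So for $r>1$ the time-one flow is a rotation of the fibres of $\mathcal N$, followed by a Reeb flow for a time in $(0,2a]$. For small $a$ this Reeb flow moves $L$ off itself, and its projection to $F$ moves $L'$ off itself. Hence there are no chords in $\{r>1\}$. The same holds along the linear homotopies from $aR$ to $H_\nu$ and from $H_\nu$ to $H_{\nu+1}$.

In $\{r\le1\}$, a chord either lies in $F$ or rotates $zw$ by a multiple of $2\pi$. The initial points of chords therefore form the following subsets of $L\cap\{r\le1\}$:
$$C_0=L\setminus\{\rho<\rho_1\},\qquad C_j=L\cap\{\varphi'(\rho)=-2\pi j\}\quad(1\le j\le\nu),\qquad C_{\nu+1}=L'.$$
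The circle acts freely on $C_0,\dots,C_\nu$. We have $C_0/S^1\simeq\underline L^\circ$, and $C_j/S^1\simeq L'$ for $1\le j\le\nu$.

The action $\int H_\nu\,dt-\int x^*\lambda$ of a chord is the intercept $\varphi_\nu-\rho\varphi_\nu'$. By convexity, the actions of $C_0,\dots,C_{\nu+1}$ satisfy
$$a=a_0<a_1<\dots<a_\nu<\varphi_\nu(0)\le2a,\tag{3.2}$$
and $a_j$ is independent of $\nu$. The differential increases action. The $p$-th filtration step is generated by the $C_j$ with $j\ge p$. By (3.2), continuation in $\nu$ preserves this filtration.

The function $H_\nu$ descends to $\underline H_\nu$, which equals $-(2\pi\nu+1)\rho+\varphi_\nu(0)R$ for $\rho\le0$. Near $\rho=-\kappa$, replace $R$ by a fixed positive, rotation-invariant, linear function. This makes $\underline H_\nu$ linear at infinity, and for small $a$ it creates no chords. Then
$$HW^*(\underline L^\circ,\underline L^\circ)=\varinjlim_\nu HF^*(\underline L^\circ,\underline L^\circ;\underline H_\nu).$$
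The chords downstairs are the sets $C_j/S^1$ for $j\le\nu$. They have the same actions, and we filter them in the same way.

**Lemma 5.** *The local Floer cohomology, equivariant upstairs and ordinary downstairs, is $H^*(\underline L^\circ)$ for $j=0$ and $H^{*-2j}(L')$ for $1\le j\le\nu$. At $C_{\nu+1}$ it is $H^{*-2\nu-2}(L')\otimes\mathbb K[\tau]$.*

*Proof.* We unwind the chords, as in [CFHW]. The time-one flow of $-2\pi j\rho$ is $(-1)^j$ on the fibres, so it preserves $L\cap\mathcal N$. Composing with this flow identifies the local Floer equation of $H_\nu$ with that of $K_j=H_\nu+2\pi j\rho$.

The degree for $H_\nu$ exceeds that for $K_j$ by $2j$. Upstairs this is the Maslov index of $j$ half-turns of $\mathbb C^2$. Downstairs it is that of $j$ full turns of $\mathbb C$, since the volume form $dz\wedge dw$ reduces to $d(zw)$.

For $j\le\nu$, the set $C_j$ is the minimum set of $K_j$. Near $C_j$, the flow of $sK_j$ rotates $zw$ by $s(\varphi_\nu'+2\pi j)\in(-2\pi,2\pi)$. So there are no other chords nearby, and (S2) gives $H^*_{S^1}(C_j)=H^*(C_j/S^1)$.

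Near $C_{\nu+1}$ use $K_\nu=\varphi_\nu(0)R-\rho$. The flow of $sK_\nu$ rotates $zw$ by $-s$, so (S2) applies again. On $L$, this function has a minimum in the directions of $L'$ and a nondegenerate maximum in the two normal directions. By the Thom isomorphism its local cohomology is $H^{*-2}_{S^1}(L')$. $\square$

### 3.3. Upstairs: a dimension count

**Lemma 6.** *The spectral sequence for $HF^*_{S^1}(L,L;H_\nu)$ degenerates at the first page, and continuation in $\nu$ is an isomorphism.*

*Proof.* The homotopies of §3.2 create no chords at infinity. By (S1) they induce isomorphisms, and all the groups equal $HF^*_{S^1}(L,L;aR)$. By (S2) this is $H^*_{S^1}(L)$.

Consider the Thom–Gysin sequence
$$\cdots\to H^{*-2}_{S^1}(L')\to H^*_{S^1}(L)\to H^*(\underline L^\circ)\to\cdots.$$
The first map, followed by restriction to $L'$, is multiplication by the Euler class $\tau+c_1$ on $H^*(L')[\tau]$. This is injective, so the sequence breaks into short exact sequences. Writing $\mathcal P$ for Poincaré polynomials, $H^*_{S^1}(L)$ has Poincaré series
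$$\mathcal P_{\underline L^\circ}+\frac{q^2}{1-q^2}\,\mathcal P_{L'}.$$
By Lemma 5, the first page has Poincaré series
$$\mathcal P_{\underline L^\circ}+\Big(q^2+\dots+q^{2\nu}+\frac{q^{2\nu+2}}{1-q^2}\Big)\mathcal P_{L'}.$$
The two series agree, so every differential vanishes. $\square$

### 3.4. Downstairs: the winding number is conserved

**Lemma 7.** *For small $a$ and all $\nu$, the differential of $CF^*(\underline L^\circ,\underline L^\circ;\underline H_\nu)$ preserves $j$.*

*Proof.* Extend $\sigma$ to a tubular neighbourhood of $L'$ in $F$. On the part of the collar over this neighbourhood, let $\vartheta\in\mathbb R/2\pi\mathbb Z$ be the angle measured from $\sigma$. Put
$$\beta=\chi\,g(\vartheta)\,d\vartheta.$$
Here $g$ has integral $1$ and vanishes near $\vartheta=0$. The cutoff $\chi$ is supported where $\vartheta$ is defined, and equals $1$ near the part of $\{\rho\le\rho_1R\}$ over $L'$. Thus $\beta$ is a global 1-form, independent of $a$ and $\nu$, which vanishes near $\underline L^\circ$.

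Let $\phi^t$ be the flow of a sufficiently small nondegenerate perturbation of $\underline H_\nu$. Up to a displacement $O(a)$, it rotates the circles in $\{\rho\le\rho_1R\}$ and fixes everything else. So for small $a$ the isotopy $\phi^t(\underline L^\circ)$, $0\le t\le1$, stays where $d\beta=0$. It follows that $\beta|_{\phi^1(\underline L^\circ)}$ has the primitive
$$\phi^1(p)\longmapsto\int_{\{\phi^t(p):\ 0\le t\le1\}}\beta.$$
At a generator coming from $C_j$ this primitive equals $-j$.

Regard Floer trajectories as holomorphic strips $u$ with boundary on $\phi^1(\underline L^\circ)$ and $\underline L^\circ$. Use almost complex structures close to a fixed one and of contact type at infinity. Both Lagrangians are conical outside a compact set independent of $a$ and $\nu$, and the strips stay in that set by the maximum principle. There $|d\beta|\le M\underline\omega$ on complex lines, with $M$ independent of $a$ and $\nu$.

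By (3.2), the area of $u$ is less than $2a$. If $u$ joins generators from $C_j$ and $C_{j'}$, Stokes' theorem gives
$$|j-j'|=\Big|\int u^*d\beta\Big|\le M\int u^*\underline\omega<2Ma.$$
For $a<1/(2M)$ this forces $j=j'$. $\square$

### 3.5. Conclusion

Fix a degree $n$ and take $2\nu>n$. The fixed locus contributes only in degrees at least $2\nu+2$. By Lemmas 5–7, both $HF^n_{S^1}(L,L;H_\nu)$ and $HF^n(\underline L^\circ,\underline L^\circ;\underline H_\nu)$ therefore have graded pieces
$$\operatorname{gr}^0=H^n(\underline L^\circ),\qquad\operatorname{gr}^j=H^{n-2j}(L')\quad(j\ge1).$$

Downstairs, continuation in $\nu$ is an isomorphism on each piece by (S2), since $H_\nu=H_{\nu+1}$ near $C_j$ for $j\le\nu$. Upstairs it is a filtered bijection by Lemma 6, and the filtration steps have equal finite dimensions. So in degree $n$ both direct systems are eventually constant as filtered spaces.

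Finite-dimensional filtered vector spaces with isomorphic graded pieces are isomorphic. Summing over $n$ proves Theorem B. $\blacksquare$
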